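\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{\Large\bf On the convergence and completeness of exponential series for nonlinear partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the exponential series that are obtained from the plane waves of a nonlinear evolution equation by a linear recursion. The ideas are introduced for the KdV equation and then extended to systems in any dimension. We prove that, in spite of small divisors, the series converges for small amplitudes and almost every choice of finitely or countably many complex wave vectors. No half-space condition is imposed. We also prove that the series is complete, in one space dimension for equations of any order, and in any dimension for equations of Schr\"odinger or heat type: every small analytic solution is locally the sum of such a series, built on one fixed sequence of plane waves. For the generalized KdV, coupled nonlinear Schr\"odinger and three-dimensional nonlinear Schr\"odinger equations, solutions of any size can be expanded. Integrability plays no role.
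\end{abstract}

\section{Introduction}

A nonlinear partial differential equation (NPDE) is commonly called integrable if a change of variables makes it linear, or if it can be solved by inverse scattering \cite{AC}. The solitons of many such equations can be found by elementary means: one starts from a sum of plane waves of the linear part and computes the nonlinear corrections one after another \cite{Rosales,Hereman}. Dorren \cite{Dorren} proposed this recursion as a test of integrability in any number of dimensions. He concluded that it delivers general solutions under two conditions: the nonlinearity can be expanded in the same exponentials as the linear part, and the divisors in the recursion do not vanish. The argument is formal. It leaves open whether the series converges, and whether a given solution can be reached in this way.

The most general rigorous theory of such frequency-by-frequency constructions that we know is due to Nakanishi and Wang \cite{NW}. They prove global well-posedness, in a space of distributions, for a very wide class of systems whose data have Fourier support in a half space. That restriction removes all feedback between frequencies, and it excludes every non-zero real solution. Without it one meets small divisors. The theorems of Siegel and Bruno \cite{Siegel,Bruno} and their infinite-dimensional versions \cite{Nikolenko,PS} concern divisors that are linear in the frequencies, whereas here the divisors are nonlinear in the wave vectors. For the nonlinear Schr\"odinger equation on the line, W.-M. Wang \cite{Wang} has constructed solutions with two real wave numbers and corrected frequencies. As to completeness, solutions of \emph{linear} equations are superpositions of exponentials by the fundamental principle of Ehrenpreis \cite{Ehrenpreis}, and holomorphic functions on convex domains are sums of exponential series by the work of Leont'ev \cite{Leontev}. We know of no counterpart for non-integrable NPDEs.

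This paper contains two main results. Firstly, Dorren's series converges for almost all wave vectors, in any dimension (Theorem 1). Secondly, for a class containing all the examples of \cite{Dorren}, it gives the general local analytic solution (Theorems 2 and 3). The method is therefore more powerful than was known, but it cannot serve as a test of integrability.

Several ideas are borrowed. The counting of small divisors is that of Siegel and Bruno. The separation of small divisors along chains, subexponential Diophantine conditions, and the special treatment of the largest index are familiar from Bourgain's work \cite{B98,B05}. The final iteration is that of Graves \cite{Graves}. The new ingredients are a separation estimate that is uniform in the base point (Lemma 1) and a choice of wave vectors for which the nonlinear terms can be estimated without loss (Lemma 4).

Section 2 explains the problem for the KdV equation. Section 3 contains the general results and their proofs, and Section 4 applies them.

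\section{The exponential series of the KdV equation}

Consider
\begin{equation}
u_t+u_{xxx}=6uu_x .
\end{equation}
We write $z=(x,t)$, $\zeta=(\xi,\tau)$ and $\zeta\cdot z=\xi x+\tau t$. The linear part multiplies $e^{\zeta\cdot z}$ by $P(\zeta)=\tau+\xi^3$, so its plane waves are $e^{k_j\cdot z}$ with $k_j=(\xi_j,-\xi_j^3)$. For a multi-index $m=(m_1,m_2,\dots)$ of finite support we put
\[
|m|=\sum m_j,\qquad a^m=\prod a_j^{m_j},\qquad k(m)=\sum m_jk_j=(\xi(m),\tau(m)),
\]
and we denote the unit multi-indices by $e_j$. Substitution of
\begin{equation}\label{series}
u=\sum_{m\ne0}A(m)\,a^m e^{k(m)\cdot z}
\end{equation}
with $A(e_j)=1$ gives the recursion
\begin{equation}
P(k(m))A(m)=3\xi(m)\!\!\sum_{m'+m''=m}\!\!A(m')A(m''),\qquad
P(k(m))=\xi(m)^3-\sum m_j\xi_j^3 .
\end{equation}
Three observations guide what follows.

\emph{A half space is not enough.} Suppose that $\mathrm{Re}\,(k_j\cdot z_0)<0$ for all $j$ and some $z_0\in\C^2$, and that (\ref{series}) converges absolutely on a ball. Then it converges on all translates of the ball by positive multiples of $z_0$, and its sum tends to zero in that direction. Not even the solution $u=1$ is obtained.

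\emph{Outside a half space the divisors become small.} Take $\xi_1=1$ and $\xi_2=-\sigma$. If $m\to\infty$ along a ray $m_1/m_2=\sigma_0$, then $P(k(m))/m_2^3\to(\sigma_0-\sigma)^3$. Hence the values of $\sigma$ at which some divisor vanishes are dense in $(0,\infty)$. This is caused by the mixed terms in $\xi(m)^3$, which are missing from the $N$-phase divisor in \cite{Dorren}. For the KdV equation the soliton formula shows that the resulting poles cancel. For $u_t+u_{xxx}=u^3u_x$ no such formula is available.

\emph{Small divisors cannot follow each other closely.} Let $m^0<m^1<m^2<m^3$ in the componentwise order, and put $h_i=\xi(m^i)$. A third divided difference gives
\begin{equation}
\sum_{i=0}^3\frac{P(\zeta+k(m^i))}{\prod_{l\ne i}(h_i-h_l)}
=1+\sum_{i=0}^3\frac{\tau(m^i)}{\prod_{l\ne i}(h_i-h_l)} .
\end{equation}
The right-hand side does not depend on $\zeta$. It is not identically zero, because it equals $1$ when all $\xi_j$ coincide. For typical wave numbers one of the four divisors is therefore not small, wherever $\zeta$ lies. This uses only the linear part of the equation, and it can be generalized.

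\section{Generalizations}

\subsection{The class of equations and the results}

Let $x\in\C^d$. We consider systems
\begin{equation}\label{pde}
\partial_tu_s-\omega_s(\nabla)u_s=F_s[u],\qquad s=1,\dots,M .
\end{equation}
The $\omega_s$ are polynomials of a common degree $K\ge2$, with leading homogeneous parts $\omega_s^0$. The $F_s$ are polynomials, without constant or linear terms, in the components of $u$ and their $x$-derivatives of order at most $q$, where
\[
q=K-1\quad\text{if }d=1,\qquad q=0\quad\text{if }d\ge2 .
\]
We assume throughout that no harmonic is resonant at leading order:
\begin{equation}\label{nonres}
\omega^0_{s'}\ne p^{K-1}\omega^0_s\qquad\text{for all }s,s'\text{ and all integers }p\ge2 .
\end{equation}
This is automatic for scalar equations.

Dot products are bilinear, and $P_s(\zeta)=\tau-\omega_s(\xi)$. The $j$th plane wave lives in a component $s_j$ and has $k_j=(\xi_j,\omega_{s_j}(\xi_j))$. In (\ref{series}) we now take $A(m)\in\C^M$, with $A(e_j)$ the unit vector of component $s_j$. The other coefficients are fixed by
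\begin{equation}\label{rec}
P_s(k(m))A_s(m)=R_s(m),\qquad |m|\ge2,
\end{equation}
where $R_s(m)$ is the coefficient of $a^me^{k(m)\cdot z}$ in $F_s[u]$. It involves only the $A(m')$ with $m'<m$.

We call a probability law for $(\xi_1,\xi_2,\dots)$ \emph{regular} if there is $\nu\geq1$ such that $|\xi_j|\le(2j)^\nu$ and, for each finite set $I$, the vector $(\xi_j)_{j\in I}$ has a density bounded by $\prod_{j\in I}(2j)^\nu$.

\begin{theorem}
Fix the components $s_j$.

(i) For almost every $(\xi_1,\dots,\xi_N)\in\C^{dN}$ the divisors in (\ref{rec}) are non-zero, and there is $\varepsilon>0$ such that (\ref{series}) converges absolutely and solves (\ref{pde}) where $\sum|a_je^{k_j\cdot z}|<\varepsilon$. The same holds for almost every point of any real subspace $L$ with $L\oplus iL=\C^{dN}$.

(ii) For an infinite sequence with a regular law the following holds almost surely. The divisors are non-zero, and for every $\alpha>0$ there is $\varepsilon>0$ such that (\ref{series}) converges absolutely and solves (\ref{pde}) on every open set on which $\sum e^{j^\alpha}|a_je^{k_j\cdot z}|<\varepsilon$.
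\end{theorem}

\begin{theorem}
Suppose that $d=1$, or that $K=2$ and each $\omega^0_s$ is a multiple of $\xi\cdot\xi$. There is $c_*>0$ such that for every $r>0$ there are $\varepsilon>0$ and a sequence of plane waves, with non-zero divisors, with the following property. Let $u$ be a holomorphic solution of (\ref{pde}) in the polydisc of radius $4r$ about the origin, with $|u|\le\varepsilon$. Then there are amplitudes $a_j$ for which (\ref{series}) converges absolutely and uniformly to $u$ in the ball $|z|<c_*r$.
\end{theorem}

\begin{theorem}
Let the linear part be as in Theorem 2, and let every monomial of $F$ contain fewer than $K$ derivatives in total (this is automatic if $d\ge2$). Then every solution that is holomorphic near the origin, whatever its size, is the sum of an absolutely and uniformly convergent series (\ref{series}) in a neighbourhood of the origin.
\end{theorem}

Below, $C$ and $c$ are positive constants that may change from line to line. They depend only on $d,K,M$, the $\omega^0_s$, upper bounds for the degree of $F$ and for all coefficients in (\ref{pde}), and the fixed parameters $r,\nu,\alpha,\theta_0,\theta$. We write $\br{\xi}=1+|\xi|$ and measure divisors by
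\[
D(\zeta)=\br{\xi}^{-q}\min_s|P_s(\zeta)| .
\]

\subsection{Separation of the small divisors}

Fix $\alpha\in(0,1)$ and $1/(1+\alpha)<\theta_0<\theta<1$, and define the weight
\[
w(m)=\sum m_jj^\alpha .
\]
If $1\le w(m)\le\ell$, then $m$ has at most $(2\ell)^{1/(1+\alpha)}$ non-zero entries. Each is at most $\ell$ and has index at most $\ell^{1/\alpha}$. Hence the number of such $m$, and also the product $\prod_{m_j>0}2j$, are at most $\exp(C\ell^{\theta_0})$. Under a regular law we also have $|k(m)|\le C\ell^C$.

For a scalar or vector polynomial $Q$, let $\|Q\|$ be the maximum of $|Q|$ on the unit polydisc. We use the inequality of Brudnyi and Ganzburg \cite{BG}: if $Z$ is a measurable subset of a convex body $Y\subset\mathbb{R}^l$, a real polynomial $Q$ of degree $E$ satisfies $\sup_Y|Q|\le(4l|Y|/|Z|)^E\sup_Z|Q|$. Apply it to $|Q|^2$ on a product of polydiscs of radii $(2j)^\nu$. For a regular law and a non-zero polynomial $Q$ of degree at most $E$ in $(\xi_j)_{j\in I}$, this gives
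\begin{equation}\label{small}
\mathrm{Prob}\big(|Q|\le\epsilon\|Q\|\big)\le\epsilon^{1/E}\prod_{j\in I}(2j)^C .
\end{equation}

A \emph{chain} of length $n$ ending at $m$ is a sequence $0=m^0<m^1<\dots<m^n=m$. Suppose that to each $m$, or to each chain of bounded length ending at $m$, we attach a bounded number of non-zero polynomials $Q$ of bounded degree in the $\xi_j$ with $m_j>0$. Since $\theta>\theta_0$, we can sum (\ref{small}) over all of them. With a probability that tends to $1$ as $B_0\to\infty$, they all satisfy
\begin{equation}\label{union}
|Q|\ge\|Q\|\exp(-B_0w(m)^\theta).
\end{equation}

\begin{lemma}
There is $n=n(d,K,M)$ such that, under a regular law, the following statements hold with a probability that tends to $1$ as $B\to\infty$, uniformly for fixed $\nu$.

(a) $D(k(m))\ge\exp(-Bw(m)^\theta)$ whenever $|m|\ge2$.

(b) For every chain of length $n$ ending at $m$, and every $\zeta\in\C^{d+1}$,
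\[
\max_iD(\zeta+k(m^i))\ge\exp(-Bw(m)^\theta).
\]
\end{lemma}

\begin{proof}
(a) If $m_i,m_j>0$ with $i\ne j$, the polynomial $P_s(k(m))$ contains the terms $-m_i^{K-1}m_j\,\xi_j\cdot\nabla\omega_s^0(\xi_i)$. If $m=pe_j$, its leading part is $p(\omega^0_{s_j}-p^{K-1}\omega_s^0)(\xi_j)$. By (\ref{nonres}) its norm is at least $c$ in both cases, and (\ref{union}) applies.

(b) Put
\[
E=K\binom{d+K-1}{d},\qquad N=E+M,\qquad n_0=\binom{N+K-1}{N}.
\]
Fix $s$ and a chain of length $n_0$ ending at $m$. Write $w=w(m)$ and $h_i=\xi(m^i)$.

\emph{Step 1: elimination of $\zeta$.} Consider the following vectors in $\C^{n_0+1}$, which are polynomials in the $\xi_j$:
\[
\psi=\big(\tau(m^i)-\omega_s^0(h_i)\big)_i,\qquad v_\beta=(h_i^\beta)_i\quad(\beta\in\mathbb{N}^d,\ |\beta|<K).
\]
For every $\zeta$, the vector $(P_s(\zeta+k(m^i)))_i$ differs from $\psi$ by a linear combination of the $v_\beta$. Let $\Omega$ be a longest exterior product of vectors $v_\beta$ that does not vanish identically. Its degree is at most $E$. Where $\Omega\ne0$, its factors span all the $v_\beta$, so that
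\begin{equation}\label{dist}
\Big(\sum_i|P_s(\zeta+k(m^i))|^2\Big)^{1/2}\ge\frac{|\Omega\wedge\psi|}{|\Omega|}\qquad\text{for all }\zeta .
\end{equation}
We claim that
\begin{equation}\label{wedge}
\|\Omega\wedge\psi\|\ge cw^{-C}\|\Omega\| .
\end{equation}

\emph{Step 2: reduction to $N$ waves.} The polynomial $\Omega$ has at most $Cw^C$ monomials. A monomial with the largest coefficient involves at most $E$ indices $j$. Keep these $\xi_j$ as variables, and replace every other $\xi_j$ by a variable that depends only on its component $s_j$. This leaves at most $N$ vector variables $y_1,\dots,y_N$. We mark the specialized polynomials by a prime. Setting the merged variables equal to zero shows that the chosen coefficient survives, so $\|\Omega'\|\ge cw^{-C}\|\Omega\|$.

Adding the merged entries of $m^i$ gives points $\mu^i\in\mathbb{Z}^N$. They are distinct, because $|\mu^i|=|m^i|$. Both $h_i'=\sum_l\mu^i_ly_l$ and $\tau(m^i)'$ are linear functions of $\mu^i$.

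\emph{Step 3: a generalized divided difference.} Let $H_l\subset\mathbb{Q}^{n_0+1}$ be the space of values at $\mu^0,\dots,\mu^{n_0}$ of rational polynomials of degree at most $l$. Then $\dim H_{K-1}\le n_0$. If $H_K$ were equal to $H_{K-1}$, this space would be stable under multiplication by the coordinates. It would then contain the values of all polynomials, and these fill $\mathbb{Q}^{n_0+1}$. Hence $H_K\ne H_{K-1}$. By Cramer's rule there is an integer vector $\gamma$, with $|\gamma|\le Cw^C$, that is orthogonal to $H_{K-1}$ but not to $H_K$. Since $K\ge2$,
\[
\gamma\cdot v_\beta'=0,\qquad \gamma\cdot\psi'=-\sum_i\gamma_i\,\omega_s^0(h_i').
\]
Choose $e\in\C^d$ with $\omega^0_s(e)=1$ and put $y_l=\lambda_le$. The last sum becomes $\sum_i\gamma_i(\mu^i\cdot\lambda)^K$, a non-zero polynomial with integer coefficients. Therefore $\|\gamma\cdot\psi'\|\ge c$. At every point,
\[
|\Omega'\wedge\psi'|\ge|\Omega'|\,|\gamma\cdot\psi'|/|\gamma| .
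\]
For polynomials of bounded degree in a bounded number of variables, $\|Q_1Q_2\|\ge c\|Q_1\|\|Q_2\|$. Since $\|\Omega\wedge\psi\|\ge\|\Omega'\wedge\psi'\|$, this proves (\ref{wedge}).

\emph{Step 4: conclusion.} We have $|\Omega|\le Cw^C\|\Omega\|$ on the support of the law. Apply (\ref{union}) to $\Omega\wedge\psi$ and, if $d=1$, to $h_1$. With $\epsilon=\exp(-B_1w^\theta)$ and $B_1$ large, we obtain
\begin{equation}\label{sepP}
\max_i|P_s(\zeta+k(m^i))|\ge\epsilon\quad\text{for all }\zeta,\qquad |h_1|\ge\epsilon\quad\text{if }d=1 .
\end{equation}
Now let $n=Mn_0$. In a chain of length $n$, the minimum defining $D(\zeta+k(m^i))$ is attained by the same $s$ for at least $n_0+1$ values of $i$. Moving $\zeta$ to the first of these points, we may assume that we have a chain of length $n_0$ with one fixed $s$.

If $q=0$, (\ref{sepP}) proves (b). If $d=1$ and $|\xi|\le\epsilon^{-2}$, it gives $\max D\ge c\epsilon^{1+2q}$. If $d=1$ and $|\xi|>\epsilon^{-2}$, then for large $B_1$
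\[
|P_s(\zeta+k(m^1))-P_s(\zeta)|\ge c|h_1||\xi|^{K-1}-Cw^C|\xi|^{K-2}\ge c\epsilon|\xi|^{K-1},
\]
so $\max D\ge c\epsilon$.
\end{proof}

\subsection{Convergence of the series}

We use planar rooted trees $T$ in which each internal vertex has at least two children and each leaf carries an index $j$. For a vertex $v$, let $m_v$ count the indices on the leaves descending from $v$, and put $D_v=D(k(m_v))$. Let $m_T$ be the multi-index of the root. Let $\phi_p$ be the sum of the moduli of the coefficients of degree $p$ in $F$, and let $\phi_T$ be the product, over the internal vertices, of $\phi_{p}$ with $p$ the number of children. Iterating (\ref{rec}) gives
\begin{equation}\label{tree}
\max_s|R_s(m)|\le\sum_{m_T=m}\phi_T\prod_j\br{\xi_j}^{qm_j}\prod_{v}D_v^{-1},
\end{equation}
where $v$ runs over the internal vertices other than the root. For numbers $y_j\ge0$ with a small sum $y$, the generating function of the trees is the small solution of $Y=y+\sum\phi_pY^p$. Hence
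\begin{equation}\label{gen}
\sum_{|m_T|\ge2}\phi_T\prod_jy_j^{(m_T)_j}\le Cy^2 .
\end{equation}

\begin{lemma}
Give each leaf of $T$ a weight of at least $1$. Let $w_v$ be the total weight of the leaves descending from $v$, and let $w_T$ be that of all leaves. Suppose that
\begin{itemize}
\item $D_v\ge\exp(-Bw_v^\theta)$ for every internal vertex $v$;
\item $\max_iD_{v_i}\ge\exp(-B(w_{v_{n'}}-w_{v_0})^\theta)$ whenever $v_0,\dots,v_{n'}$ are distinct internal vertices lying in this order on a path to the root.
\end{itemize}
Then the product over all internal vertices satisfies $\prod_v\max(1,D_v^{-1})\le\exp(CBn'w_T)$.
\end{lemma}

\begin{proof}
Call an internal vertex $\ell$-small if $D_v<\exp(-B\ell^\theta)$. Such vertices lie in the subtree $T_\ell=\{v:w_v>\ell\}$. This subtree has at most $w_T/\ell$ terminal vertices, and no more branching vertices than that. Join each vertex with exactly one child in $T_\ell$ to that child. This splits $T_\ell$ into at most $2w_T/\ell$ paths.

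The increases of $w_v$ along these paths come from disjoint sets of leaves, so they add up to at most $w_T$. The paths can thus be cut into at most $3w_T/\ell$ pieces on each of which $w_v$ varies by at most $\ell$. A piece contains at most $n'$ vertices that are $\ell$-small. There are fewer than $w_T$ internal vertices, and so
\[
\sum_v\log\max(1,D_v^{-1})\le Bw_T+\sum_{i\ge0}B\,2^{(i+1)\theta}\,\frac{3n'w_T}{2^i}.
\]
The series converges because $\theta<1$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Almost surely, (a) and (b) hold for some $B$. Give a leaf with index $j$ the weight $j^\alpha$, and apply Lemma 2 with $n'=n$. Powers of $\br{k(m)}$ and of $\prod\br{\xi_j}^{m_j}$ are bounded by $e^{Cw(m)}$. So (\ref{rec}) and (\ref{tree}) give
\[
\br{k(m)}^K|A(m)|\le e^{C_1w(m)}\sum_{m_T=m}\phi_T ,
\]
where $C_1$ depends on $B$. By (\ref{gen}), the series and its derivatives up to order $K$ converge absolutely, with bounded partial sums, where
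\begin{equation}\label{conv}
\sum_je^{C_1j^\alpha}|a_je^{k_j\cdot z}|
\end{equation}
is small enough. By Vitali's theorem the sum is holomorphic and may be differentiated term by term. The products in $F$ may be rearranged, so (\ref{rec}) shows that the sum is a solution. Letting $\alpha$ run through a sequence tending to zero gives (ii).

For (i), use the uniform law on a large ball of $\C^{dN}$ or of $L$. The law enters only through its bounded support and (\ref{small}). That estimate also holds on $L$, with constants depending on $L$ and the ball, because the maximum over a ball in $L$ is a norm on the polynomials of bounded degree.
\end{proof}

\subsection{Plane waves and Cauchy data}

From now on the linear part is as in Theorem 2, so $\omega_s^0=\kappa_s\xi^K$ or $\omega^0_s=\kappa_s\,\xi\cdot\xi$. We shall match the Cauchy data
\[
g_{s,l}=\partial_{x_1}^lu_s\big|_{x_1=0},\qquad 0\le l<K .
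\]
They are functions of $y=(x_2,\dots,x_d,t)\in\C^d$. Accordingly we write $\zeta=(\lambda,\eta)$, where $\lambda$ is dual to $x_1$ and $\eta\in\C^d$ is dual to $y$.

Let $\Delta_s(\eta)$ be the discriminant of $P_s(\lambda,\eta)$ with respect to $\lambda$, and define $\Lambda_s$ by
\[
\Lambda_s(\eta)^{K(K-1)}=\max_{|\eta'-\eta|\le1}|\Delta_s(\eta')| .
\]
If $d=1$, then $\Delta_s$ has degree $K-1$ in $\tau$, and $\Lambda_s$ is comparable to $\br{\tau}^{1/K}$. If $d\ge2$, then $\Delta_s$ is quadratic with $\partial_\tau\Delta_s=4\kappa_s$, and the roots $\lambda$ are a constant plus $\pm\sqrt{\Delta_s}/2\kappa_s$. In both cases $c\le\Lambda_s\le C\br{\eta}$, all roots satisfy $|\lambda|\le C\Lambda_s$, and $\Lambda_s$ changes by a bounded factor over bounded distances.

For a small constant $c_0$ put $G_s=\{\eta:|\Delta_s|\ge c_0\Lambda_s^{K(K-1)}\}$. This set has two properties.
\begin{itemize}
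\item Every $\eta$ is the centre of a circle of radius less than $1$ that lies in $G_s$ and in a complex line. Indeed, take the line through a point where the above maximum is attained, and factor $\Delta_s$ on it. Then choose a radius that differs by at least $1/(2K+2)$ from the distance from $\eta$ to every zero.
\item On a ball of fixed radius $c_1$ about a point of $G_s$, we have $|\Delta_s|\ge c\Lambda_s^{K(K-1)}$. The roots $\lambda_1(\eta),\dots,\lambda_K(\eta)$ are therefore holomorphic there and at mutual distances at least $c\Lambda_s$. The Vandermonde matrix $((\lambda_i/\Lambda_s)^l)$ has a bounded inverse.
\end{itemize}

Put $W(\eta)=\exp(r|\eta|+|\eta|^{1/2})$. Let $X$ be the space of data on $|y|<r$ of the form $g_{s,l}=\int e^{\eta\cdot y}d\mu_{s,l}(\eta)$, with norm
\[
\|g\|_X=\inf\sum_{s,l}\int W(\eta)\Lambda_s(\eta)^{-l}\,d|\mu_{s,l}|(\eta).
\]
The infimum is over all representing measures. We have $\sup|g|\le C\|g\|_X$, so $X$ is a Banach space, being a quotient of a space of measures by a closed subspace. By Cauchy's formula in $\eta$, the function $e^{\eta\cdot y}$ in any slot $(s,l)$ depends holomorphically on $\eta$ as an element of $X$.

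The monomial $y^\beta$ is the derivative $\partial_\eta^\beta e^{\eta\cdot y}$ at $\eta=0$. Cauchy's formula on the circles $|\eta_i|=\beta_i/r$ (a point if $\beta_i=0$), together with $\beta_i!\le\beta_i^{\beta_i}$, bounds its norm by
\[
Cr^{|\beta|}\exp\big(|\beta|+(|\beta|/r)^{1/2}\big)\le C(3r)^{|\beta|}.
\]
Consequently the data of a solution $u$ as in Theorem 2 satisfy
\begin{equation}\label{data}
\|g\|_X\le C\varepsilon .
\end{equation}

Let $\delta<\min(1,c_1/4)$, and take a maximal $\delta$-separated subset of each $G_s$. For each of its points $\eta^0$ and each root we form a \emph{patch}
\[
\{(\lambda_i(\eta),\eta):|\eta-\eta^0|<\delta\}\subset\{P_s=0\}.
\]
Number the patches so that $\rho_j=1+|\eta_j^0|$ is non-decreasing, and let $s_j$ be the component of patch $j$. Choose any point $k_j=(\lambda_j,\eta_j)$ in patch $j$. Put $W_j=\exp(r\rho_j+\rho_j^{1/2})$ and $\|a\|=\sum|a_j|W_j$. Let $Sa$ be the Cauchy data of the linear terms of (\ref{series}).

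\begin{lemma}
If $\delta$ is a small enough constant, then for any choice of the $k_j$ the map $S$ is bounded, and every $g\in X$ equals $Sa$ for some $a$ with $\|a\|\le C\|g\|_X$.
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $\delta$. Let $\Phi_i(\eta)\in X$ be the data of the plane wave $(\lambda_i(\eta),\eta)$ in component $s$. On the ball of radius $c_1$ about $\eta^0$ it is holomorphic, with norm at most $CW(\eta^0)$. Hence $S$ is bounded, and $\Phi_i$ has Lipschitz constant $CW(\eta^0)$ on the ball of half the radius.

By the mean value property on the circles found above, $g$ can be represented, at the cost of a constant factor, by exponentials with $\eta\in G_s$. It can then be approximated arbitrarily well by finite sums of these. Inverting the Vandermonde matrix writes $e^{\eta\cdot y}$ in slot $(s,l)$ as $\sum_i\gamma_i\Phi_i(\eta)$ with $|\gamma_i|\le C\Lambda_s^{-l}$. Replace each $\Phi_i(\eta)$ by the data of a chosen wave on the same root with $|\eta_j-\eta|\le2\delta$. We obtain $a$ with
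\[
\|a\|\le C\|g\|_X,\qquad \|g-Sa\|_X\le C\delta\|g\|_X\le\tfrac12\|g\|_X .
\]
Repeat this with the remainder and sum.
\end{proof}

We fix such a $\delta$. The centres are $\delta$-separated and come within distance $2$ of every point. Hence
\begin{equation}\label{count}
j\le C\rho_j^{2d},\qquad\rho_j\le Cj,\qquad|\eta_j|\le\rho_j,\qquad|k_j|\le C_0\rho_j ,
\end{equation}
where $C_0\ge1$ depends only on the linear part. From now on $\alpha=1/(8d)$, so that $j^\alpha\le C\rho_j^{1/4}$.

\subsection{The choice of the wave vectors}

The proof of Theorem 1 loses a factor $e^{C_1j^\alpha}$ for every leaf. To solve for the amplitudes we must avoid this loss on the leaf of largest index.

\begin{lemma}
There is a constant $B$ and a choice of the $k_j$ in their patches for which (a) and (b) of Lemma 1 hold and, in addition,

(c) $D(k_J+k(m))\ge\exp(-Bw(m)^\theta)$ for every $J$ and every $m\ne0$ supported in $\{1,\dots,J-1\}$.
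\end{lemma}

The point of (c) is that the bound does not depend on $J$.

\begin{proof}
Give each patch the probability measure for which $\eta$ is uniform. The map $\xi\mapsto\eta$ has real Jacobian $|\partial_\lambda\omega_{s_j}|^2\le Cj^C$ on patch $j$, so the wave vector $\xi_j$ has density at most $Cj^C$. Call a law \emph{allowed} if the conditional law of each $k_j$, given its predecessors, is at most twice the patch measure. All allowed laws are regular with one fixed $\nu$.

Let $b_s$ be the coefficient of $\xi^{K-1}$ in $\omega_s$ if $d=1$, and the vector of first-order coefficients if $d\ge2$. For $h_\xi\in\C^d$ put
\[
\beta=b_{s'}-b_s-K\kappa_sh_\xi,\qquad\chi_{s's}(h_\xi)=\beta\cdot\beta .
\]

\emph{Claim.} Let $h=(h_\xi,h_\tau)$ and $H\ge2$ satisfy $|h|\le H$ and $|\chi_{s's}(h_\xi)|\ge1/H$ for all $s',s$. Then, in every patch, the set where $D(k+h)<\epsilon\le1$ has measure at most $CH^C\epsilon^c$.

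To prove this, consider patch $J$, put $s'=s_J$, and fix $s$. On the patch,
\[
f:=P_s(k+h)=h_\tau+\omega_{s'}(\xi)-\omega_s(\xi+h_\xi).
\]
As a polynomial in $\xi$, its leading part is $\omega^0_{s'}-\omega^0_s$ if $\kappa_{s'}\ne\kappa_s$. Otherwise it is $\beta\xi^{K-1}$ for $d=1$ and $\beta\cdot\xi$ for $d\ge2$. In all cases $\|f\|\ge cH^{-1/2}$. Let $C_2$ be a large constant. If $\rho_J\le H^{C_2}$, the claim follows from (\ref{small}) and (\ref{count}). If not, then $|\xi|\ge C_3H^{K+1}$ on the patch, where $C_3$ can be made as large as we wish by increasing $C_2$.

For $d=1$ the leading term of $f$ then dominates, so $|f|\ge cH^{-1}\br{\xi+h_\xi}^q$ on the whole patch. This is sufficient.

For $d\ge2$ we show that $|\nabla_\eta f|\ge cH^{-3}$ wherever $|f|\le1$.
\begin{itemize}
\item Let $\kappa_{s'}=\kappa_s$. Then $f=\beta\cdot\xi+O(H^2)$, so $\beta\cdot\xi=O(H^2)$. Move $\xi$ in the direction $\beta$. The frequency $\tau=\omega_{s'}(\xi)$ changes at the rate $(2\kappa_s\xi+b_{s'})\cdot\beta=O(H^2)$, so $\eta$ changes at a rate $O(H^2)$. Meanwhile $f$ changes at the rate $\beta\cdot\beta$, of modulus at least $1/H$.
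\item Let $\kappa_{s'}\ne\kappa_s$. Move $\xi$ in the direction $\overline{\nabla\omega_{s'}}/|\nabla\omega_{s'}|^2$, which has length $O(1/|\xi|)$. Then $\tau$ changes at the rate $1$, and $f$ at the rate $1-\kappa_s/\kappa_{s'}+O(H/|\xi|)$.
\end{itemize}
So at each point where $|f|<\epsilon$, the derivative of $f$ along some coordinate of $\eta$ has modulus at least $cH^{-3}$. On a line parallel to that coordinate axis, $f$ takes a given value at no more than four points with non-zero derivative, by B\'ezout's theorem for two conics. The area formula on each line, followed by Fubini's theorem, bounds the measure by $CH^6\epsilon^2$. This proves the claim.

The polynomials $\chi_{s's}(\xi(m))$ have norm at least $c$ for $m\ne0$. By (\ref{union}) and Lemma 1 there is a constant $B_0$ with the following property. Under \emph{any} allowed law, with probability at least $1/2$, (a) and (b) hold with $B_0$, and every $h=k(m)$, $m\ne0$, satisfies the hypothesis of the claim with $H=\exp(B_0w(m)^\theta)$. Next choose $B\ge B_0$ so large that, with the constants of the claim,
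\[
\sum_{m\ne0}C\exp\big((CB_0-cB)\,w(m)^\theta\big)\le\tfrac12 .
\]
Now draw the $k_J$ successively. If the points of patch $J$ that satisfy (c) have measure at least $1/2$, draw $k_J$ from these. If not, draw it from the whole patch. This law is allowed. On the event of probability at least $1/2$ just described, the claim shows that the first alternative occurs for every $J$.
\end{proof}

\subsection{Completeness of the series}

\begin{proof}[Proof of Theorem 2]
Take the $k_j$ from Lemma 4. The Cauchy data of (\ref{series}) are
\[
Sa+\mathcal N(a),\qquad \mathcal N(a)=\sum_{|m|\ge2}a^mg_m ,
\]
where $g_m$ denotes the data of $A(m)e^{k(m)\cdot z}$. We estimate $g_m$. Let $J$ be the largest index in $m$, write $m=e_J+m'$, and put $\zeta=k(m)=(\lambda,\eta)$.

The data of $e^{\zeta\cdot z}/P_s(\zeta)$ in component $s$ have norm at most
\[
CW(\eta)\max\big(1,|\lambda|/\Lambda_s(\eta)\big)^{K-1}/|P_s(\zeta)| .
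\]
Fix $C_4$ so that all roots are bounded by $C_4\Lambda_s/2$. If $|\lambda|\le C_4\Lambda_s$, this norm is at most $CW(\eta)\br{\xi(m)}^{-q}/D(\zeta)$. If $|\lambda|>C_4\Lambda_s$, then $|P_s(\zeta)|\ge c|\lambda|^K$, and the norm is at most $CW(\eta)\Lambda_s^{-q}$. For $d=1$, both $\br{\xi(m)}$ and $\Lambda_s(\eta)$ are at least $c\br{\xi_J}/\br{k(m')}$. For $d\ge2$ we have $q=0$. In every case, therefore,
\[
\|g_m\|_X\le CW(\eta)\,\frac{\br{k(m')}^q}{\br{\xi_J}^q}\,\max\big(1,D(\zeta)^{-1}\big)\max_s|R_s(m)| .
\]

Now insert (\ref{tree}). The denominator cancels one factor $\br{\xi_J}^q$. In each tree, mark one leaf with index $J$ and give it weight $1$. Give the other leaves their weights $j^\alpha$. Then Lemma 2 applies, with $2B$ in place of $B$ and $n'=2n$, for the following reasons.
\begin{itemize}
\item If the marked leaf does not descend from $v$, use (a). Otherwise write $m_v=e_J+m''$. If $m''_J=0$, use (c). If $m''_J>0$, then $w(m_v)\le2w(m'')$, and we use (a).
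\item Among $2n+1$ vertices on a path, there are $n+1$ of which either all or none are ancestors of the marked leaf. The differences of their multi-indices do not involve that leaf, so (b) applies.
\end{itemize}
The total weight is $1+w(m')\le 2w(m')$. We find
\begin{equation}\label{lossless}
\|g_m\|_X\le W(\eta)\,e^{Cw(m')}\sum_{m_T=m}\phi_T .
\end{equation}

The remaining loss involves only $m'$, and the weight $W$ pays for it. For $0<\rho'\le\rho$ we have $\sqrt{\rho+\rho'}\le\sqrt\rho+\frac12\sqrt{\rho'}$. Adding the leaves one at a time to the marked one gives
\[
W(\eta)\le\prod_jW_j^{m_j}\,\exp\Big(-\tfrac12\sum_jm_j'\rho_j^{1/2}\Big).
\]
Since $j^\alpha\le C\rho_j^{1/4}$, it follows that
\[
\|g_m\|_X\le\prod_j(CW_j)^{m_j}\sum_{m_T=m}\phi_T .
\]
By (\ref{gen}), $\mathcal N$ is holomorphic for small $\|a\|$, and $\|\mathcal N(a)\|_X\le C\|a\|^2$. By Cauchy's estimate, its Lipschitz constant on a ball of small radius $\epsilon$ is at most $C\epsilon$.

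Let $g$ be the data of $u$. Start from $a^{(0)}=0$. Use Lemma 3 to choose $a^{(i+1)}-a^{(i)}$ as a preimage under $S$ of the residual $g-Sa^{(i)}-\mathcal N(a^{(i)})$. The next residual is $\mathcal N(a^{(i)})-\mathcal N(a^{(i+1)})$. By (\ref{data}), if $\varepsilon$ is small enough, the iterates stay in a ball of radius $C\varepsilon$ and each step at least halves the residual. The limit satisfies
\[
Sa+\mathcal N(a)=g,\qquad\|a\|\le C\varepsilon .
\]

Put $c_*=1/C_0$. For $|z|<c_*r$, (\ref{count}) gives $e^{C_1j^\alpha}|e^{k_j\cdot z}|\le CW_j$. So (\ref{conv}) is at most $C\varepsilon$, with terms bounded independently of $z$. The series therefore converges absolutely and uniformly to a solution, and this solution has the same Cauchy data as $u$. Equation (\ref{pde}) expresses $\partial_{x_1}^Ku_s$ through derivatives of lower order in $x_1$, so the data determine the Taylor series at the origin. Hence the two solutions coincide.
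\end{proof}

\begin{proof}[Proof of Theorem 3]
Let $p_0\geq2$ bound the degree of $F$. For $0<\epsilon<1$ put
\[
\tilde u(x,t)=\epsilon^{1/p_0}u(\epsilon x,\epsilon^Kt).
\]
Then $\tilde u$ solves a system (\ref{pde}) with the same $\omega_s^0$. A linear term of order $l$ is multiplied by $\epsilon^{K-l}$. A monomial of $F$ of degree $p$ with $l<K$ derivatives is multiplied by $\epsilon^{K-l-(p-1)/p_0}$. None of these factors exceeds $1$. By our convention on constants, the threshold $\varepsilon$ of Theorem 2 for $r=1$ can be taken independent of $\epsilon$. For small $\epsilon$, the function $\tilde u$ is holomorphic and below this threshold in the polydisc of radius $4$. We expand $\tilde u$ and undo the scaling, which carries plane waves to plane waves and preserves the recursion (\ref{rec}).
\end{proof}

Setting $a_j=0$ for $j>N$ and letting $N\to\infty$ shows that the solutions in Theorems 2 and 3 are uniform limits of convergent series with finitely many phases.

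\section{Examples}

Our first examples are the generalized KdV and Kuramoto--Sivashinsky equations,
\[
u_t+u_{xxx}=u^pu_x\quad(p\ge1),\qquad u_t+u_{xxxx}+u_{xx}=uu_x .
\]
Theorem 3 applies to both. Every analytic solution, real or complex, is thus locally an exponential series. For the first equation we may also take $L=i\mathbb{R}^N$ in Theorem 1, so that $|e^{k_j\cdot z}|=1$ for real $z$. For almost all real wave numbers, of either sign, and small amplitudes, the series then converges on the whole $(x,t)$-plane. Its sum is a complex quasi-periodic solution with exactly the linear frequencies.

Next we consider the nonlinear Schr\"odinger equation $iu_t=\Delta u+2|u|^2u$ in any dimension $d$. With $v$ in place of $\bar u$ it becomes
\[
u_t=-i\Delta u-2iu^2v,\qquad v_t=i\Delta v+2iv^2u .
\]
The leading coefficients have equal moduli, so (\ref{nonres}) holds. A real-analytic solution $u$ and its conjugate extend to a holomorphic solution of this system. By Theorem 3, every real-analytic solution is locally an exponential series. This includes the case $d=3$, for which \cite{Dorren} computes a series with a single complex wave vector.

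Theorem 1 extends that computation to $N$ wave vectors. Take $\xi_1,\dots,\xi_N$ in the component $u$ and their conjugates in the component $v$, with conjugate amplitudes. These configurations form a subspace $L$ as in the theorem, and the symmetry of the recursion gives $v=\bar u$ for real $z$. For almost all $\xi_j$ we obtain solutions of the original equation wherever $\sum|a_je^{k_j\cdot z}|$ is small.

The coupled equations of birefringent fibres,
\[
\begin{aligned}
i\partial_tu_1+i\delta\,\partial_xu_1&=\partial_x^2u_1+(|u_1|^2+\sigma|u_2|^2)u_1,\\
i\partial_tu_2-i\delta\,\partial_xu_2&=\partial_x^2u_2+(\sigma|u_1|^2+|u_2|^2)u_2,
\end{aligned}
\]
are treated in the same way with $M=4$. All three theorems hold for arbitrary real $\delta$ and $\sigma$. The Manakov case $\sigma=1$ considered in \cite{Dorren} is in no way distinguished.

The last example shows that the words ``almost every'' cannot be dropped from Theorem 1, even when no divisor vanishes. Consider
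\[
u_t=u_{xx}+2uu_x,\qquad v_t=\tfrac32v_{xx}+u^2 ,
\]
with two plane waves in the component $u$, having $\xi_1=1$ and $\xi_2=-\sigma$, $\sigma>0$ irrational. The divisors are
\[
P_1=m_1+m_2\sigma^2-(m_1-\sigma m_2)^2,\qquad
P_2=m_1+m_2\sigma^2-\tfrac32(m_1-\sigma m_2)^2 .
\]
The Cole--Hopf formula $u=\partial_x\log\big(1+\sum a_je^{k_j\cdot z}/\xi_j\big)$ and the identity $(u^2)_x=u_t-u_{xx}$ give
\[
A_2(m)=\frac{(-1)^{|m|-1}(|m|-1)!}{m_1!\,m_2!\,(-\sigma)^{m_2}}\;\frac{P_1}{P_2},\qquad |m|\ge2 .
\]
Let $m\to\infty$ along a ray $m_1/m_2=\sigma_0$. Then $P_2$ is positive at $\sigma=\sigma_0$ and eventually negative at any other fixed $\sigma$. Its zeros are therefore dense in $(0,\infty)$, and $P_1>0$ at each of them. For every $p$, the set of $\sigma$ at which the above expression is finite and exceeds $|m|!$ in modulus for some $|m|\ge p$ is thus open and dense. Only countably many $\sigma$ are rational or make a divisor vanish. By Baire's theorem there is a dense set of $\sigma$ for which all divisors are non-zero and the series diverges at every point, for all non-zero $a_1,a_2$. The two conditions of \cite{Dorren} do not by themselves produce a solution.

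\section{Conclusions}

We have proved that the exponential series of the systems (\ref{pde}) converges for almost all wave vectors. Under the hypotheses of Theorems 2 and 3, it also represents the general local analytic solution. Both facts rest on properties of the dispersion relation alone. Small divisors are separated along chains, and the wave vectors can be chosen so that the divisors met by a high mode are controlled by the low modes.

The existence, convergence and completeness of these series therefore carry no information about integrability. A test must ask for more, for instance that the series can be summed in Hirota's finite form. That requirement is very restrictive \cite{Hietarinta,Shi}.

The results have limits. The representation is local, the amplitudes are found by an iteration and are not claimed to be unique, and the linear part is diagonal. In more than one dimension, convergence is proved for any order of dispersion but without derivatives in the nonlinearity, and completeness only when the leading part is a multiple of the Laplacian. Whether completeness holds for arbitrary dispersion in higher dimensions remains open.

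\end{document}
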